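\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,xspace}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\bd}{\partial}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}

\begin{document}

\title[Filtering families in CAT(0) spaces]
{Filtering families in finite-dimensional CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caprace and Lytchak on filtering
families of closed convex sets in \cat spaces of finite telescopic dimension,
including its radius estimate. The argument rests on nearest point projections
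and on the fact that a $k$-cube has topological dimension~$k$.
\end{abstract}

\maketitle

\section{Introduction}

In a proper \cat space, convex sets which shrink and escape to infinity share a
boundary point, simply because the visual bordification
$\overline X = X\cup\bd X$ is compact. Without local compactness there may be
no such point. P.-E.~Caprace and A.~Lytchak \cite{CL} discovered that a bound
on the dimension at large scale restores it. The aim of this note is to give a
short and elementary proof of their theorem.

The \textbf{geometric dimension} of a \cat space, introduced by B.~Kleiner
\cite{Kleiner}, is the least upper bound for the topological dimensions of its
compact subsets. The space has \textbf{finite telescopic dimension} if the
geometric dimensions of its asymptotic cones admit a finite upper bound. A
family of non-empty sets is \textbf{filtering} if the intersection of any two
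members contains a member.

\begin{thm}[{\cite[Theorem~1.1]{CL}}]\label{filtering}
In a complete \cat space $X$ of finite telescopic dimension, consider a
filtering family $\{X_\alpha\}_{\alpha\in A}$ of closed convex subsets with
$\bigcap_\alpha X_\alpha=\varnothing$. Then there is a point
$\xi\in\bigcap_\alpha\bd X_\alpha$ at Tits distance at most $\pi/2$ from every
point of $\bigcap_\alpha\bd X_\alpha$. In other words, this intersection is
non-empty and has intrinsic radius at most~$\pi/2$.
\end{thm}

\begin{rem}
The proof needs less than the stated hypothesis. It suffices that one
asymptotic cone $\lim_\omega(\frac1j X,o)$, with constant base point, should
not contain topological cubes of all dimensions.
\end{rem}

The proof in \cite{CL} has two stages. For a nested \emph{sequence}, one forms
a limit $f$ of normalised distance functions and bounds its gradient from below
by a large-scale version of Jung's inequality, itself derived from a Helly
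theorem and a theorem of Lang and Schroeder. The theorem of A.~Karlsson and
G.~Margulis \cite{KM} then makes the gradient flow of $f$ converge at infinity.
General filtering families require a second stage, an induction on the
dimension of convex subsets of the Tits boundary. The case of sequences was
revisited by B.~Duchesne \cite{Duchesne}, who avoids the gradient flow but
retains Jung's inequality. The erratum to \cite{CL} also reports an overlapping
unpublished result of Korevaar and Schoen.

We keep the function $f$, but attach it to the whole family at once. The main
point is a direct proof that $f$ decays linearly
(Proposition~\ref{prop:decay}). If it did not, any cube in a suitable
asymptotic cone could be pushed towards remote members of the family so as to
sweep out a cube of one more dimension. Once linear decay is known, the
projections of any point to the sublevel sets of $f$ converge to the required
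point $\xi$. Thus Jung's and Helly's theorems, gradient flows and the induction
in the boundary all disappear. No result of \cite{CL} is used.

\medskip
Several ingredients have precedents. The function $f$ and the inequality
\eqref{eq:monotone} below come from \cite[Lemmas~5.4 and~5.5]{CL}.
Proposition~\ref{prop:limit} is a variant of the existence of a steepest
direction at infinity for a convex function; see M.~Kapovich, B.~Leeb and
J.~Millson \cite[\S3.1]{KLM} and, for a construction by minimising over balls,
O.~Solan and N.~Tamam \cite[\S4]{ST}. Its angle estimate is the one familiar
from proper spaces, compare \cite[Proposition~4.1]{CM}.
Lemma~\ref{lem:cylinder} is a topological form of the Sandwich Lemma
\cite[II.2.12(2)]{BH}. The idea of contradicting a dimension bound by
repeatedly adding an interval factor occurs, for another purpose, in Lemmas~3
and~4 of the erratum to \cite{CL}.

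\section{Preliminaries}

Throughout, $X$ is a complete \cat space with base point $o$. We first list the
standard facts that will be needed; all can be found in \cite{BH}.

\subsection{Projections and angles}\label{sec:proj}

Let $C\subseteq X$ be non-empty, closed and convex. The distance function $d_C$
is convex and $1$-Lipschitz. Each $x\in X$ has a unique nearest point
$\pi_C(x)$ in $C$. The map $\pi_C$ is $1$-Lipschitz, is constant on the segment
$[x,\pi_C(x)]$, and satisfies
\begin{equation}\label{eq:pyth}
d(x,\pi_C(x))^2+d(\pi_C(x),y)^2\le d(x,y)^2\qquad(y\in C),
\end{equation}
see \cite[II.2.4 and II.2.5]{BH}.

We endow $\overline X$ with the cone topology \cite[II.8]{BH}. The closure of
$C$ in $\overline X$ is $C\cup\bd C$. If points of $X$ converge to
$\xi\in\bd X$, they still do after being moved by a bounded amount. For fixed
$x\in X$, the angle $\angle_x(\cdot,\cdot)$ is continuous on
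$(\overline X\setminus\{x\})^2$, see \cite[II.9.2]{BH}. The Tits distance
between $\xi,\eta\in\bd X$ equals
$\angle(\xi,\eta)=\sup_{x\in X}\angle_x(\xi,\eta)$ whenever this number is less
than $\pi$, see \cite[II.9]{BH}.

If $x\notin C$ and $y\in C$, then \eqref{eq:pyth} shows that the comparison
angle at $x$ between $\pi_C(x)$ and $y$ is at most $\pi/2$. By the \cat
condition and continuity,
\begin{equation}\label{eq:angle}
\angle_x(\pi_C(x),\eta)\le\pi/2\qquad(x\in X\setminus C,\ \eta\in\bd C).
\end{equation}

\subsection{Asymptotic cones}\label{sec:cones}

Fix a non-principal ultrafilter $\omega$ on $\NN$ and a closed convex subset
$Y\subseteq X$ containing $o$. Points of the cone
$Z=\lim_\omega(\frac1jY,o)$ are represented by sequences $(z_j)$ in $Y$ with
$d(o,z_j)/j$ bounded, and $d(z,z')=\lim_\omega d(z_j,z_j')/j$. This is a
complete \cat space \cite[II.3.10]{BH}, and a subspace of
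$\lim_\omega(\frac1jX,o)$. Its geodesic segments are ultralimits of segments of
$Y$. Hence, if $h_j\colon Y\to\RR$ are convex $1$-Lipschitz functions vanishing
at $o$, then $z\mapsto\lim_\omega h_j(z_j)/j$ is a well-defined convex
$1$-Lipschitz function on $Z$.

\subsection{Raising the dimension}

The cube $[0,1]^k$ has topological dimension $k$, see \cite[Chapter~IV]{HW}. We
shall build cubes by means of the following observation.

\begin{lem}\label{lem:cylinder}
Let $K$ be a compact subset of a complete \cat space $Z$. Assume that there is
a non-empty closed convex set $W\subseteq Z$ such that $d_W=1$ on every segment
with endpoints in $K$. Then $K\times[0,1]$ embeds topologically in $Z$.
\end{lem}

\begin{proof}
For $(z,u)\in K\times[0,1]$, let $\Phi(z,u)$ be the point of $[z,\pi_W(z)]$ at
distance $u$ from $z$. The map $\Phi$ is continuous and its domain is compact,
so we need only check injectivity. From the point $\Phi(z,u)$ one recovers both
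$u$ and $\pi_W(z)$, since its distance to $W$ is $1-u$ and its projection to
$W$ is $\pi_W(z)$. Moreover, two distinct points of $K$ cannot have the same
projection $w$: both would be at distance $1$ from $w$, so their midpoint would
be at distance less than $1$ from $w$.
\end{proof}

\section{Convex functions and their sublevel sets}

Let $f\colon X\to\RR$ be a convex $1$-Lipschitz function with $f(o)=0$. For
$t\ge0$, consider the closed convex set
$$C_t=\{x\in X \mid f(x)\le -t\}.$$
We say that $f$ \textbf{decays linearly} if there is a constant $L$ such that,
for each $t>0$, the set $C_t$ contains a point within distance $Lt$ of $o$. No
assumption on the dimension is needed in this section.

\begin{prop}\label{prop:limit}
If $f$ decays linearly, then there is a point $\xi\in\bd X$ such that
$\lim_{t\to\infty}\pi_{C_t}(x)=\xi$ for every $x\in X$. Furthermore
$\angle(\xi,\eta)\le\pi/2$ for every $\eta\in\bigcap_{t>0}\bd C_t$.
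\end{prop}

\begin{proof}
For $t>0$, put $p_t=\pi_{C_t}(o)$ and let $\gamma_t\colon[0,t]\to X$ be the
constant speed geodesic from $o$ to $p_t$. Its speed $\lambda_t=d(o,p_t)/t$
lies in $[1,L]$.

Let $0<s\le t$. Since $f$ is convex we have $\gamma_t(s)\in C_s$, and so
\eqref{eq:pyth} yields
$$d(\gamma_s(s),\gamma_t(s))^2\le s^2(\lambda_t^2-\lambda_s^2).$$
In particular $\lambda_t$ is non-decreasing, and therefore has a limit
$\lambda\in[1,L]$. By convexity of the metric,
$$d(\gamma_s(u),\gamma_t(u))\le u\sqrt{\lambda_t^2-\lambda_s^2}
\qquad(0\le u\le s).$$
As $X$ is complete, the geodesics $\gamma_t$ converge pointwise to a ray of
speed $\lambda$. Thus $p_t$ tends to the endpoint $\xi$ of this ray. So does
$\pi_{C_t}(x)$, which stays within distance $d(o,x)$ of $p_t$.

Now let $\eta\in\bigcap_t\bd C_t$ and $x\in X$. For large $t$ we have
$x\notin C_t$, whence $\angle_x(\pi_{C_t}(x),\eta)\le\pi/2$ by
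\eqref{eq:angle}. In the limit $\angle_x(\xi,\eta)\le\pi/2$, and it remains to
take the supremum over $x$.
\end{proof}

\section{Filtering families of convex sets}

From now on, $X$ and $\{X_\alpha\}_{\alpha\in A}$ are as in
Theorem~\ref{filtering}. We make $A$ a directed set by writing
$\alpha\le\beta$ when $X_\beta\subseteq X_\alpha$, and we put
$\pi_\alpha=\pi_{X_\alpha}$ and $r_\alpha=d_{X_\alpha}(o)$.

\subsection{The limit function}

For $\alpha\le\beta$, inequality \eqref{eq:pyth} gives
$$d(\pi_\alpha(o),\pi_\beta(o))^2\le r_\beta^2-r_\alpha^2.$$
If the non-decreasing net $(r_\alpha)$ were bounded, then $(\pi_\alpha(o))$
would be a Cauchy net, and its limit would lie in every $X_\alpha$. Hence
$r_\alpha\to\infty$.

The functions $f_\alpha=d_{X_\alpha}-r_\alpha$ are convex and $1$-Lipschitz,
and $|f_\alpha(x)|\le d(o,x)$. By Tychonoff's theorem, a subnet of $(f_\alpha)$
converges pointwise. Its limit $f$ is convex and $1$-Lipschitz, with $f(o)=0$.
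As before, we write $C_t=\{f\le-t\}$.

For $\beta\ge\alpha$, the $1$-Lipschitz map $\pi_\alpha$ fixes $X_\beta$
pointwise, so that $f_\beta\circ\pi_\alpha\le f_\beta$. Passing to the limit in
$\beta$, we obtain
\begin{equation}\label{eq:monotone}
f\circ\pi_\alpha\le f\qquad(\alpha\in A).
\end{equation}
In particular, each $\pi_\alpha$ maps each $C_t$ into itself.

\subsection{Linear decay}

This is the only step in which the dimension plays a role.

\begin{prop}\label{prop:decay}
The function $f$ decays linearly.
\end{prop}

\begin{proof}
Let $Y=C_0=\{f\le0\}$ and $Z=\lim_\omega(\frac1jY,o)$.

Suppose first that $\lim_\omega f(z_j)/j<0$ for some point $(z_j)\in Z$. Then
there are constants $c,R>0$ such that $f(z_j)\le-cj$ and $d(o,z_j)\le Rj$ for
infinitely many $j$. Given $t>0$, pick such an index $j\ge t/c$. By convexity
of $f$, the point of $[o,z_j]$ at distance $\frac{t}{cj}\,d(o,z_j)\le Rt/c$
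from $o$ belongs to $C_t$. So $f$ decays linearly.

Since $f\le0$ on $Y$, the only other possibility is that
\begin{equation}\label{eq:flat}
\lim\nolimits_\omega f(z_j)/j=0\qquad\text{for all }(z_j)\in Z.
\end{equation}
We shall rule this out by deducing the following claim from it.

\smallskip\noindent
\emph{For each non-empty compact set $K\subseteq Z$, the product
$K\times[0,1]$ embeds topologically in $Z$.}

\smallskip
Starting from a point, the claim produces cubes of every dimension in
$Z\subseteq\lim_\omega(\frac1jX,o)$, contrary to the assumption on $X$.

To prove the claim, let $S$ be the union of all segments with endpoints in $K$.
Being a continuous image of $K\times K\times[0,1]$, it contains a dense
sequence $z^1,z^2,\dots$. Represent each $z^i$ by a sequence $(z^i_j)_j$ in
$Y$. For each $j$, the definition of $f$ allows us to choose $\alpha_j\in A$
with
$$r_{\alpha_j}\ge j^2\qquad\text{and}\qquad
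|f_{\alpha_j}(z^i_j)-f(z^i_j)|\le1\quad\text{for } i=1,\dots,j.$$
By \S\ref{sec:cones}, the formula $g(z)=\lim_\omega f_{\alpha_j}(z_j)/j$
defines a convex $1$-Lipschitz function on $Z$. It vanishes at each $z^i$ by
\eqref{eq:flat}, hence on all of $S$. Let $W$ be the closed convex set
$\{g\le-1\}$.

Consider a point $z=(z_j)\in S$. For large $j$ we have
$d_{X_{\alpha_j}}(z_j)\ge j^2-d(o,z_j)\ge j$, so the segment
$[z_j,\pi_{\alpha_j}(z_j)]$ contains a point $w_j$ at distance $j$ from $z_j$.
This segment lies in $Y$ by \eqref{eq:monotone}, and
$f_{\alpha_j}(w_j)=f_{\alpha_j}(z_j)-j$. Thus $(w_j)$ defines a point $w\in Z$
with $d(z,w)=1$ and $g(w)=-1$. It follows that $W$ is non-empty and that
$d_W(z)\le1$. On the other hand $d_W(z)\ge1$, because $g$ is $1$-Lipschitz and
$g(z)=0$. Therefore $d_W=1$ on $S$, and Lemma~\ref{lem:cylinder} proves the
claim.
\end{proof}

\subsection{The common point at infinity}

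\begin{proof}[Proof of Theorem~\ref{filtering}]
By Proposition~\ref{prop:decay}, we may apply Proposition~\ref{prop:limit} to
$f$. Let $\xi\in\bd X$ be the resulting point.

Fix $\alpha\in A$ and $x\in X_\alpha$, and put $q_t=\pi_{C_t}(x)$. The point
$\pi_\alpha(q_t)$ belongs to $C_t$ by \eqref{eq:monotone}, and it is no farther
from $x=\pi_\alpha(x)$ than $q_t$ is. By uniqueness of nearest points,
$q_t=\pi_\alpha(q_t)\in X_\alpha$. Since $q_t\to\xi$, we conclude that
$\xi\in\bd X_\alpha$.

Finally, let $\eta\in\bigcap_\alpha\bd X_\alpha$ and $t>0$, and let $\rho$ be a
ray from a point of $C_t$ to $\eta$. Each function $f_\alpha\circ\rho$ is
convex and bounded, hence non-increasing. Then $f\circ\rho$ is non-increasing
as well, so $\rho$ stays in $C_t$ and $\eta\in\bd C_t$. As $t$ is arbitrary,
Proposition~\ref{prop:limit} gives $\angle(\xi,\eta)\le\pi/2$.
\end{proof}

We close with an example, adapted from \cite[Example~5.6]{CL}, in which the
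dimension is infinite and \eqref{eq:flat} does occur.

\begin{ex}
Let $X=\ell^2$, $o=0$ and $X_n=\{a\in\ell^2 \mid a_1,\dots,a_n\ge1\}$, so that
$r_n=\sqrt n$. Each $a\in\ell^2$ satisfies $\sum_{i\le n}|a_i|=o(\sqrt n)$,
whence
$$d_{X_n}(a)^2=\sum_{i\le n}\max\{1-a_i,0\}^2=n+o(\sqrt n).$$
The limit function $f$ therefore vanishes identically.
\end{ex}

\end{document}
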